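\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}
\newtheorem{convention}[theorem]{\bf{Convention}}
\newtheorem{notation}[theorem]{\bf{Notation}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
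\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[YBE, Braces of finite rank and the Modular group]{Set-theoretic solutions of the Yang-Baxter equation, Braces of finite rank and the Modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study left braces, or equivalently symmetric groups (involutive braided groups), whose additive group is $\Z^n$. The structure group of a finite involutive non-degenerate solution of the Yang-Baxter equation (YBE) is such a brace, and it is solvable by a theorem of Etingof, Schedler and Soloviev. We show that solvability fails for general braces on $\Z^n$. The modular group $\PSL_2(\Z)$ and every nonabelian free group of finite rank act simply transitively on $\Z^3$ by affine transformations, so each of them is the multiplicative group of a brace on $\Z^3$. The proof rests on a bijection between the rational projective line and $\Z^2$ under which the action of the modular group becomes affine. We deduce that $\Z^2$ carries continuum many pairwise non-isomorphic simple braces, and that it is undecidable whether finitely many affine maps define a brace on $\Z^6$. We also prove that a brace on $\Z^n$ has a solvable multiplicative group if and only if its left action is periodic modulo every positive integer.
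\end{abstract}
\ma\-ketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a set. A map $r\colon X\times X\to X\times X$ is a set-theoretic solution of the Yang--Baxter equation, in the sense of Drinfeld \cite{Dri}, if
\[ r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23} \]
on $X\times X\times X$. The involutive non-degenerate solutions are governed by groups which are themselves solutions. These are the braided groups of Lu, Yan and Zhu \cite{LYZ} with an involutive braiding, named \emph{symmetric groups} by Takeuchi \cite{Ta}. Gateva-Ivanova \cite{GI} proved that a symmetric group is the same thing as a left brace in the sense of Rump \cite{Ru}. It therefore has a second, abelian, group structure, on which it acts simply transitively by affine maps.

The basic structure theorems about symmetric groups assert solvability. Etingof, Schedler and Soloviev \cite{ESS} proved it for finite symmetric groups and for the structure group $G(X,r)$ of a finite solution, whose additive group is $\Z^{X}$. Gateva-Ivanova \cite{GI} proved it for all symmetric groups of finite multipermutation level, and asked what can be said about solutions outside the multipermutation class. It is natural to ask whether solvability holds whenever the additive group is $\Z^n$:

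\emph{Is a group of affine transformations which acts simply transitively on $\Z^n$ necessarily solvable?}

The nearest known results point to a positive answer. A Lie group of affine transformations which acts simply transitively on $\R^n$ is solvable, by a theorem of Auslander \cite{Au}. A two-sided brace on $\Z^n$ comes from a nilpotent ring, by a theorem of Watters \cite{Wa}. The braces on $\Z$ are classified in \cite{CSV}, and a special class of braces on $\Z^2$ in \cite{NN}; all of these are solvable. The general problem, whether a solvable additive group forces a solvable multiplicative group, appears in \cite{Ve} and as Problem 19.90 of \cite{Kou}. Nasybullov \cite{Na} gave counterexamples, but their additive groups are not finitely generated. They are two-sided, so all finite quotients of their multiplicative groups are still solvable \cite{Da1}. The recent finite counterexample of Di Matteo, Ferrara and Trombetti, see \cite{Da2}, is a skew brace with a nonabelian additive group. To our knowledge the case of $\Z^n$ has remained open.

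We show that the answer is negative, even for finitely presented groups. The two maps
\begin{equation}
\label{eq_main}
\sigma(x,y,z)=(1-x,\;y,\;z+1-2x),\qquad \rho(x,y,z)=(y,\;1-x-y,\;z)
\end{equation}
generate a copy of the modular group $\PSL_2(\Z)$ which acts simply transitively on $\Z^3$.

Affine actions of free groups with trivial stabilizers are well known. Margulis \cite{Ma} answered a question of Milnor \cite{Mi} by constructing proper actions on $\R^3$, and Sat\^o \cite{Sa} found an action on $\Z^2$ without fixed points. The difficulty here is to have \emph{exactly one orbit}: finitely many affine maps must reach every lattice point, and no point may be reached twice. We obtain this from an affine form of the Euclidean algorithm which has no greatest common divisor and always ends at the origin.

The material is arranged as follows. Section \ref{sec_prel} recalls the correspondence between symmetric groups, braces and affine actions. Section \ref{sec_solv} determines how far solvability does extend. Theorem \ref{thm_solv} shows that a brace on $\Z^n$ has a solvable multiplicative group \emph{iff} its left action is periodic modulo every positive integer. The main construction occupies Sections \ref{sec_plane} and \ref{sec_three}. Theorem \ref{thm_plane} identifies the action of $\PSL_2(\Z)$ on $\Q\cup\{\infty\}$ with an affine action on $\Z^2$. Theorem \ref{thm_main} shows that $\PSL_2(\Z)$ and all nonabelian free groups of finite rank are multiplicative groups of braces on $\Z^3$, and that a free group of infinite rank occurs already on $\Z^2$. Its corollaries give an indecomposable irretractable solution with permutation group $\PSL_2(\Z)$, a brace on $\Z^4$ whose multiplicative group is the braid group $B_3$, and an undecidability result. In Section \ref{sec_simple}, Theorem \ref{thm_simple} produces $2^{\aleph_0}$ pairwise non-isomorphic simple braces on $\Z^2$.

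\section{Preliminaries on symmetric groups, braces, and affine actions}
\label{sec_prel}

Our terminology is that of \cite{GI}.

\begin{definition}
Write a set-theoretic solution of YBE as $r(x,y)=({}^xy,x^y)$, and put $\Lcal_x(y)={}^xy$. It is \emph{involutive} if $r^2=\id$, and \emph{non-degenerate} if all maps $y\mapsto{}^xy$ and $x\mapsto x^y$ are bijective. In this case \emph{the permutation group} $\Gcal(X,r)\leq\Sym(X)$ is generated by the maps $\Lcal_x$. The solution is \emph{indecomposable} if $\Gcal(X,r)$ is transitive on $X$. \emph{The retraction} $\Ret(X,r)$ is obtained by identifying $x$ and $y$ whenever $\Lcal_x=\Lcal_y$. The solution is \emph{irretractable} if no two distinct points are identified. It is \emph{a multipermutation solution} if finitely many retractions reduce it to a point.
\end{definition}

\begin{definition}
\cite{Ru, CJO} \emph{A left brace} is a set $G$ with an abelian group structure $(G,+)$ and a group structure $(G,\cdot)$ such that
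\begin{equation}
\label{eq_brace}
a(b+c)+a=ab+ac,\qquad \forall\; a,b,c\in G.
\end{equation}
We put $\Lcal_a(b)={}^ab=ab-a$. \emph{A left ideal} is an additive subgroup invariant under all $\Lcal_a$. \emph{An ideal} is a left ideal which is normal in $(G,\cdot)$. A nonzero brace is \emph{simple} (\emph{prime} in \cite{GI}) if its only ideals are $0$ and $G$.
\end{definition}

\begin{facts}
\label{facts_braces}
\cite{Ru, CJO, GI} Let $G$ be a left brace.
\begin{enumerate}
\item The two neutral elements coincide, and $\Lcal\colon(G,\cdot)\to\Aut(G,+)$ is a homomorphism.
\item The map $r(a,b)=({}^ab,({}^ab)^{-1}ab)$ makes $G$ a symmetric group, and every symmetric group arises in this way from a unique brace. The restriction of $r$ to any nonempty subset invariant under all $\Lcal_a$ is an involutive non-degenerate solution.
\item \label{f_left} A left ideal $I$ is a subgroup of $(G,\cdot)$, and $aI=a+I$ for all $a\in G$. In particular its additive and multiplicative indices agree. For each $m\geq1$ the set $mG$ of additive multiples is a left ideal. The quotient by an ideal is a brace.
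\item \label{f_soc} The socle $\soc(G)=\ker\Lcal$ is an ideal and an abelian normal subgroup of $(G,\cdot)$. One has $\Ret(G,r)\simeq G/\soc(G)$.
\end{enumerate}
\end{facts}

\begin{convention}
All solutions are involutive and non-degenerate, and all braces are left braces. A brace, or a symmetric group, \emph{has rank} $n$ if its additive group is isomorphic to $\Z^n$. Group-theoretic words such as ``solvable'' or ``finitely generated'' refer to the multiplicative group. Groups act on the left.
\end{convention}

For an abelian group $A$ let $\Aff(A)=A\rtimes\Aut(A)$ be its group of affine transformations. The next lemma is standard, see \cite{CR, Ba}.

\begin{lemma}
\label{lem_affine}
Let $A$ be an abelian group.
\begin{enumerate}
\item If $G$ is a brace with additive group $A$, then its left multiplications form a simply transitive subgroup of $\Aff(A)$.
\item Suppose a group $G$ acts simply transitively on $A$ by affine maps, and identify $g$ with $g(0)$. Then $G$ is a brace with additive group $A$, and $\Lcal_g$ is the linear part of $g$.
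\item Two braces with additive group $A$ are isomorphic \emph{iff} the corresponding subgroups of $\Aff(A)$ are conjugate under $\Aut(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity (\ref{eq_brace}) says precisely that $b\mapsto ab-a$ is additive for each $a$. This gives (1). In (2) the product $gh$ is identified with $g(h(0))$, so left multiplication by $g$ is the given affine map, and (\ref{eq_brace}) holds. Finally, an additive automorphism $f$ is an isomorphism of braces exactly when it conjugates left multiplication by $a$ in the first brace to left multiplication by $f(a)$ in the second, for all $a$.
\end{proof}

Thus we regard a brace of rank $n$ as a subgroup of $\Aff(\Z^n)\leq\GL_{n+1}(\Z)$.

\section{A symmetric group of finite rank is solvable if and only if its left action is periodic}
\label{sec_solv}

In this section $G$ is a brace with additive group $\Z^n$. The constructions of the later sections do not depend on it.

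\begin{definition}
We say that $G$ satisfies condition \textbf{per} if for every $k\geq1$ there exists $m\geq1$ such that
\[
\textbf{per}:\qquad a\equiv b \pmod m\quad\Longrightarrow\quad \Lcal_a\equiv\Lcal_b\pmod k .
\]
\end{definition}

For example, the structure group of a finite solution satisfies \textbf{per}, because its socle has finite index.

\begin{theorem}
\label{thm_solv}
Let $G$ be a brace of finite rank. The following conditions are equivalent.
\begin{enumerate}
\item $G$ is polycyclic.
\item $G$ is solvable.
\item $G$ contains no nonabelian free subgroup.
\item $G$ satisfies condition \textbf{per}.
\end{enumerate}
\end{theorem}

We shall use the following classical results.

\begin{facts}
\label{facts_groups}
\begin{enumerate}
\item \label{f_tits} A subgroup of $\GL_N(\Z)$ without nonabelian free subgroups is virtually solvable \cite{Ti}, and a solvable subgroup of $\GL_N(\Z)$ is polycyclic \cite[Chapter 2]{Seg}.
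\item \label{f_LW} In a virtually polycyclic group, the product of any two subgroups is closed in the profinite topology \cite{LW}.
\item \label{f_hall} A finite group which has a $p$-complement for every prime $p$ is solvable \cite{Ha}.
\item \label{f_chev} In characteristic zero, a Lie algebra of matrices and the smallest algebraic Lie algebra containing it have the same derived algebra \cite[\S7]{Bo}.
\end{enumerate}
\end{facts}

\begin{lemma}
\label{lem_poly}
If $G$ is virtually polycyclic, then $G$ is solvable and satisfies \textbf{per}.
\end{lemma}

\begin{proof}
We claim that every subgroup $H$ of finite index in $(G,\cdot)$ contains $mG$ for some $m\geq1$. Put $\Lambda=\Lcal(G)$ and $E=\Z^n\rtimes\Lambda\leq\Aff(\Z^n)$. The group $E$ is virtually polycyclic, it contains $G$, and $\Lambda$ is the stabilizer of $0$ in $E$. Let $g_1H,\dots,g_dH$ be the cosets of $H$ in $G$. Since $G$ is simply transitive, the sets
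\[ g_iH\Lambda=\{f\in E\mid f(0)\in g_iH(0)\} \]
partition $E$. They are closed by Facts \ref{facts_groups}(\ref{f_LW}), so $H\Lambda$ is open. Hence $H\Lambda$ contains a subgroup of finite index in $E$, and therefore it contains the translations by $m\Z^n$ for some $m$. This means $m\Z^n\subseteq H(0)$, that is $mG\subseteq H$.

Apply the claim to $H=\{a\mid\Lcal_a\equiv\id \pmod k\}$. If $a\equiv b\pmod m$, then $a\in b+mG=b(mG)\subseteq bH$, so $\Lcal_a\equiv\Lcal_b\pmod k$. This is \textbf{per}.

For solvability we use Hall's theorem as in \cite{ESS}. Let $H$ be a solvable normal subgroup of finite index, and let $mG\subseteq H$. Given a prime $p$, write $m=p^em'$ with $p\nmid m'$. By Facts \ref{facts_braces}(\ref{f_left}) the subgroup $p^eG$ has index $p^{en}$ in $G$, and it contains $mG$ with index $(m')^n$. Its image in $G/H$ is therefore a $p$-complement. By Facts \ref{facts_groups}(\ref{f_hall}), $G/H$ is solvable, and so is $G$.
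\end{proof}

\begin{lemma}
\label{lem_padic}
Suppose $G$ satisfies \textbf{per}. Let $p$ be a prime, and let $G_p$ be the closure of $G$ in $\Aff(\Z_p^n)$. Then the stabilizer of $0$ in $G_p$ is finite.
\end{lemma}

\begin{proof}
Let $u\in G_p$ satisfy $u(0)=0$ and $u\equiv\id\pmod p$. It suffices to show that $u=\id$. Fix $k=p^j$. By \textbf{per} there is a multiple $m=p^em'$ of $k$, with $p\nmid m'$, such that $\Lcal_a\equiv\id\pmod k$ for all $a\in mG$. Then $mG$ acts trivially on $(\Z/k\Z)^n$. Its index in $p^eG$ is prime to $p$, so the image of $p^eG$ in $\Aff((\Z/k\Z)^n)$ has order prime to $p$.

Choose $a\in G$ which agrees with $u$ modulo $p^e$, as an affine map. As $u(0)=0$, we have $a\in p^eG$. Hence the order of $u$ modulo $k$ is prime to $p$. It is also a power of $p$, since $u\equiv\id\pmod p$. Thus $u\equiv\id\pmod{p^j}$ for every $j$.
\end{proof}

\begin{lemma}
\label{lem_per}
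If $G$ satisfies \textbf{per}, then $G$ is virtually solvable.
\end{lemma}

\begin{proof}
Let $\mathbf H$ be the Zariski closure of $G$, an algebraic group over $\Q$. Let $\mathfrak h$ be its Lie algebra, regarded as a space of affine vector fields on $\Q^n$, and put $\mathfrak d=[\mathfrak h,\mathfrak h]$. We have to show that $\mathfrak h$ is solvable.

Fix a prime $p$, and let $\mathfrak g\subseteq\mathfrak h\otimes\Q_p$ be the Lie algebra of the compact $p$-adic Lie group $G_p$. By Lemma \ref{lem_padic} no nonzero element of $\mathfrak g$ vanishes at $0$. An algebraic group whose Lie algebra contains $\mathfrak g$ contains, by exponentiation, an open subgroup of $G_p$. It then contains a subgroup of finite index in $G$, and so the identity component of $\mathbf H$. Thus $\mathfrak h\otimes\Q_p$ is the smallest algebraic Lie algebra containing $\mathfrak g$, and Facts \ref{facts_groups}(\ref{f_chev}) gives $\mathfrak d\subseteq\mathfrak g$. Consequently the evaluation map
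\[ \mathrm{ev}_v\colon\mathfrak d\longrightarrow\Q^n,\qquad \xi\mapsto\xi(v), \]
is injective for $v=0$.

Suppose $\mathfrak h$ is not solvable. It has a nonzero Levi subalgebra $\mathfrak s\subseteq\mathfrak d$. By Whitehead's lemma $H^1(\mathfrak s,\Q^n)=0$, so the fields in $\mathfrak s$ have a common zero $q\in\Q^n$. Since $G$ normalizes $\mathfrak d$, the map $\mathrm{ev}_{g(q)}$ is non-injective for every $g\in G$. A suitable multiple of a maximal minor of $\mathrm{ev}_v$ is therefore a polynomial $f(v)$ with integer coefficients such that
\[ f(0)\neq0,\qquad f(g(q))=0,\quad\forall\; g\in G. \]
Let $\ell$ be a prime which divides neither $f(0)$ nor the denominators of $q$. Choose $v\in\Z^n$ with $v\equiv q\pmod\ell$, and $g\in G$ with $g(v)=0$. Then $g(q)\equiv0\pmod\ell$, so $f(0)\equiv f(g(q))=0\pmod\ell$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_solv}]
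Clearly (1) $\Longrightarrow$ (2) $\Longrightarrow$ (3). Assume (3). By Facts \ref{facts_groups}(\ref{f_tits}) the group $G$ is virtually polycyclic. Lemma \ref{lem_poly} gives (4) and shows that $G$ is solvable, hence polycyclic. Lemma \ref{lem_per} gives (4) $\Longrightarrow$ (3).
\end{proof}

\section{The rational projective line is an affine lattice for the modular group}
\label{sec_plane}

\begin{notation}
From now on
\[ \Gamma=\PSL_2(\Z)=\langle\sigma,\rho\mid\sigma^2=\rho^3=1\rangle,\qquad\tau=\rho\sigma. \]
On $\Q\cup\{\infty\}$ these elements act by $\sigma(q)=-1/q$, $\rho(q)=1-1/q$ and $\tau(q)=q+1$. That action is transitive, and the stabilizer of $\infty$ is the infinite cyclic group $\langle\tau\rangle$.
\end{notation}

We let $\Gamma$ act on $\Z^2$ by the affine maps
\begin{equation}
\label{eq_plane}
\sigma(x,y)=(1-x,\;y),\qquad\rho(x,y)=(y,\;1-x-y).
\end{equation}
Attach to a point $(x,y)$ \emph{the triple} $(x,y,w)$ with $x+y+w=1$. On triples,
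\[ \sigma\colon(x,y,w)\mapsto(1-x,\;y,\;x-y),\qquad\rho\colon(x,y,w)\mapsto(y,w,x). \]
Hence $\sigma^2=\rho^3=\id$, and (\ref{eq_plane}) does define an action. Neither $\sigma$ nor $\rho$ has a fixed point in $\Z^2$. The element $\tau$ acts by $\tau(x,y)=(y,x-y)$, so it fixes the origin $o=(0,0)$.

\begin{theorem}
\label{thm_plane}
The action (\ref{eq_plane}) of $\Gamma$ on $\Z^2$ is transitive, and the stabilizer of $o$ is $\langle\tau\rangle$. Equivalently, there is a $\Gamma$-equivariant bijection
\[ \Q\cup\{\infty\}\longrightarrow\Z^2,\qquad g(\infty)\mapsto g(o). \]
\end{theorem}

The proof uses the following graph.

\begin{definition}
A point $(x,y)\in\Z^2$ is \emph{concordant} if $x,y\geq1$ or $x,y\leq0$. Exactly one of the points $v,\sigma v$ is concordant. Let $\Ycal$ be the directed graph whose vertices are the $\rho$-orbits $[v]=\{v,\rho v,\rho^2v\}$ and whose edges are the $\sigma$-orbits $\{v,\sigma v\}$. If $v$ is concordant, this edge goes from $[v]$ to $[\sigma v]$.
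\end{definition}

Thus the points of $\Z^2$ are the half-edges of $\Ycal$, the half-edge $v$ being attached to the vertex $[v]$.

\begin{lemma}
\label{lem_descent}
\begin{enumerate}
\item Every vertex of $\Ycal$ has exactly one outgoing edge. The outgoing edge of $[o]$ is a loop, with half-edges $o$ and $(1,0)$.
\item Starting at any vertex and following outgoing edges, one arrives at $[o]$.
\item The underlying graph of $\Ycal$ is a tree with one loop attached at $[o]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The entries of a triple have sum $1$, so they are neither all $\geq1$ nor all $\leq0$. Hence exactly one pair of entries lies on the same side of $1/2$, and exactly one rotation brings this pair into the first two places. So each $\rho$-orbit contains exactly one concordant point. The point $o$ is concordant, $\sigma o=(1,0)$, and $\rho(1,0)=o$.

(2). Define \emph{the height} of a vertex with triple $(x,y,w)$ as
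\[ |2x-1|+|2y-1|+|2w-1|. \]
It is a positive integer, and it is unchanged by rotating the triple. Let $v=(x,y)$ be concordant. In passing from $v$ to $\sigma v$ the first two summands do not change. The third changes
\[ \text{from}\quad|(2x-1)+2y|\quad\text{to}\quad|(2x-1)-2y|. \]
Here $2x-1\neq0$, and $(2x-1)y\geq0$ because $v$ is concordant. So the height strictly decreases along the edge, unless $y=0$, in which case it stays the same.

Suppose $y=0$, so that $x\leq0$. The concordant point of the next vertex is then $\rho\sigma v=(0,x)$. If $v\neq o$, its second coordinate is nonzero, and the height strictly decreases along the following edge. Thus from any vertex other than $[o]$ the height drops within two steps. This proves (2).

(3). The graph is connected by (2). Consider a circuit, ignoring directions. It has as many edges as vertices, and each of its edges goes out of one of its vertices. By (1), it contains the outgoing edge of each of its vertices. By (2) it contains $[o]$ and the loop at $[o]$, so it is that loop.
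\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_plane}]
The action is transitive because $\Ycal$ is connected. Suppose $g(o)=o$, and write $g$ in normal form
\[ g=\rho^{e_k}\sigma\rho^{e_{k-1}}\sigma\cdots\sigma\rho^{e_0},\qquad e_0,e_k\in\{0,1,2\},\quad e_1,\dots,e_{k-1}\in\{1,2\}. \]
If $k=0$, then $g=1$, since $\rho$ has no fixed points. Let $k\geq1$, and apply the factors of $g$ to $o$ one at a time. Each $\sigma$ traverses an edge of $\Ycal$. Each inner factor $\rho^{e_i}$ passes to a different half-edge at the same vertex. We obtain a closed path at $[o]$ of length $k$ without backtracking. By Lemma \ref{lem_descent}(3) it runs $k$ times around the loop in one direction.

So either every $\sigma$ is applied at $o$, or every $\sigma$ is applied at $(1,0)=\rho^2o$. In the first case $e_0=0$ and all other $e_i$ equal $1$, whence $g=(\rho\sigma)^k=\tau^k$. In the second case $e_k=0$ and all other $e_i$ equal $2$, whence $g=(\sigma\rho^2)^k=\tau^{-k}$.
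\end{proof}

\begin{example}
Some values of the bijection are
\[
\begin{array}{c|c|c|c|c|c|c|c}
\infty&-1&0&1&2&3&1/2&-1/2\\ \hline
(0,0)&(1,1)&(1,0)&(0,1)&(1,-1)&(-1,2)&(-1,1)&(0,-1)
\end{array}
\]
\end{example}

\begin{remark}
\label{rem_faithful}
The action (\ref{eq_plane}) is faithful, because the action on $\Q\cup\{\infty\}$ is. Its linear part sends the parabolic element $\tau$ to a Fibonacci matrix. Modulo $\pm1$ and up to conjugation, this linear part is the restriction to $\Gamma$ of Dyer's outer automorphism of $\mathrm{PGL}_2(\Z)$, see \cite{Dy}. The translation parts are essential, since a linear action preserves the greatest common divisor of the coordinates.
\end{remark}

\section{The modular group and the free groups are symmetric groups of rank three}
\label{sec_three}

\subsection{The main theorem}

\begin{theorem}
\label{thm_main}
\begin{enumerate}
\item The maps (\ref{eq_main}) define a simply transitive action of $\PSL_2(\Z)$ on $\Z^3$. So $\PSL_2(\Z)$ is the multiplicative group of a brace of rank $3$.
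\item For every integer $k\geq2$, the free group $F_k$ is the multiplicative group of a brace of rank $3$.
\item The free group on countably infinitely many generators is the multiplicative group of a brace of rank $2$.
\end{enumerate}
All these braces have zero socle, so the corresponding symmetric groups are irretractable.
\end{theorem}

The third coordinate serves to remove the cyclic stabilizer in Theorem \ref{thm_plane}. We construct it for all subgroups of finite index at once.

\begin{proposition}
\label{prop_lift}
Let $\Delta$ be a subgroup of finite index in $\Gamma$, and let $P=\Delta(o)\subseteq\Z^2$ be the orbit of the origin. Then $\Delta$ has an affine action on $\Z^3$ which is simply transitive on $P\times\Z$. In particular, if $P$ is a subgroup of finite index in $\Z^2$, then $\Delta$ is the multiplicative group of a brace of rank $3$.
\end{proposition}

\begin{proof}
Let $\Omega=\Gamma/\Delta$, with base point $\omega_0=\Delta$. For $v=(x,y)\in\Z^2$ and $\omega\in\Omega$ put
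\[ \phi(v,\omega)=\begin{cases}1-x,&\omega=\omega_0,\\0,&\omega\neq\omega_0.\end{cases} \]
On $\Z^2\times\Z\times\Omega$ define
\begin{equation}
\label{eq_lift}
\begin{aligned}
\sigma(v,z,\omega)&=(\sigma v,\;z+\phi(v,\omega)-\phi(\sigma v,\sigma\omega),\;\sigma\omega),\\
\rho(v,z,\omega)&=(\rho v,\;z,\;\rho\omega).
\end{aligned}
\end{equation}
Then $\sigma^2=\rho^3=\id$, so $\Gamma$ acts. Each $g\in\Gamma$ takes $\Z^3\times\{\omega\}$ to $\Z^3\times\{g\omega\}$ by a map $(v,z)\mapsto(gv,z+\psi(v))$, where $\psi$ is an affine function with integer coefficients. Indeed, this holds for $\sigma$ and $\rho$, and it is preserved under composition. Hence $\Delta$ acts affinely on $\Z^3\times\{\omega_0\}$, and it permutes the fibres $\{v\}\times\Z$, $v\in P$, transitively.

Since $\sigma o=(1,0)$, we have $\phi(\sigma o,\omega)=0$ for all $\omega$. Therefore
\[ \tau(o,z,\omega)=\begin{cases}(o,\;z+1,\;\tau\omega),&\omega=\omega_0,\\(o,\;z,\;\tau\omega),&\omega\neq\omega_0.\end{cases} \]
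Let $d$ be the least positive integer with $\tau^d\in\Delta$. Then $\tau^d(o,z,\omega_0)=(o,z+1,\omega_0)$. By Theorem \ref{thm_plane}, the stabilizer in $\Delta$ of the fibre over $o$ is $\langle\tau^d\rangle$, and we have just seen that it is simply transitive on that fibre. So $\Delta$ is simply transitive on $P\times\Z$.

If $P$ is a subgroup of finite index, then $P\times\Z\simeq\Z^3$, and the elements of $\Delta$ restrict to affine transformations of this lattice. Now apply Lemma \ref{lem_affine}.
\end{proof}

We next find suitable free subgroups. The commutator subgroup $\Gamma'$ is the kernel of $C_2*C_3\to C_2\times C_3$. It is free on the two commutators
\[ s=\rho\sigma\rho^{-1}\sigma,\qquad t=\rho^{-1}\sigma\rho\sigma, \]
see \cite[I.1.3]{Ser}. From $\rho^{-2}=\rho$ we get $st^{-1}=\rho\sigma\rho\sigma\rho$ and $s^{-1}t=\sigma\rho\sigma\rho\sigma\rho\sigma$. Hence
\begin{equation}
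\label{eq_c}
c:=st^{-1}s^{-1}t=\tau^6.
\end{equation}
The image of $\tau$ generates $\Gamma/\Gamma'\simeq C_6$. By Theorem \ref{thm_plane}, $\Gamma'$ is therefore transitive on $\Z^2$, and the stabilizer of $o$ in $\Gamma'$ is $\langle c\rangle$. Substitution in (\ref{eq_plane}) gives
\begin{equation}
\label{eq_st}
s(x,y)=(1-x,\;2x-y-1),\qquad t(x,y)=(2y-x,\;1-y).
\end{equation}

\begin{lemma}
\label{lem_dihedral}
For $d\geq0$ let $\Gamma'$ act on $\Z/d\Z$ by $s(j)=-j$ and $t(j)=j+1$. Let $\Delta_d$ be the stabilizer of $0$. Then
\[ \Delta_d(o)=\begin{cases}\Z^2,&d\text{ odd},\\ \{(x,y)\in\Z^2\mid x+y\text{ is even}\},&d\text{ even}.\end{cases} \]
Moreover, $\Delta_0\cap\langle c\rangle=1$.
\end{lemma}

\begin{proof}
By (\ref{eq_c}) one has $c(j)=j+2$, which proves the last assertion. It also shows that an element $g\in\Gamma'$ lies in $\Delta_d\langle c\rangle$ \emph{iff} $g^{-1}(0)\in2(\Z/d\Z)$. Since $c$ fixes $o$, the orbit $\Delta_d(o)$ consists of the points $g(o)$ with $g\in\Delta_d\langle c\rangle$.

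If $d$ is odd, then $\Delta_d\langle c\rangle=\Gamma'$, and the orbit is $\Z^2$. Let $d$ be even. Then $s$ preserves the parity of $j$, and $t$ reverses it. By (\ref{eq_st}) they have the same effect on the parity of $x+y$. So $g\in\Delta_d\langle c\rangle$ \emph{iff} the coordinates of $g(o)$ have even sum. The claim follows from the transitivity of $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(1). Take $\Delta=\Gamma$ in Proposition \ref{prop_lift}. Then $P=\Z^2$, and (\ref{eq_lift}) reduces to (\ref{eq_main}).

(2). The group $\Delta_{k-1}$ has index $k-1$ in $\Gamma'\simeq F_2$, so it is free on $k$ generators. By Lemma \ref{lem_dihedral} its orbit of $o$ is a subgroup of index at most $2$ in $\Z^2$. Proposition \ref{prop_lift} applies.

(3). By Lemma \ref{lem_dihedral}, $\Delta_0$ acts simply transitively on a subgroup of index $2$ in $\Z^2$. Lemma \ref{lem_affine} makes it a brace of rank $2$. The Schreier transversal $\{t^j\mid j\in\Z\}$ shows that $\Delta_0$ is free on the elements $t^jst^j$, $j\in\Z$.

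None of these groups has a nontrivial abelian normal subgroup. The last assertion follows from Facts \ref{facts_braces}(\ref{f_soc}).
\end{proof}

\begin{example}
An explicit basis of a simply transitive free subgroup of $\Aff(\Z^3)$ is
\[ s(x,y,z)=(1-x,\;2x-y-1,\;z),\qquad t(x,y,z)=(2y-x,\;1-y,\;z+x). \]
Indeed, these maps lift (\ref{eq_st}). Applying $t,s^{-1},t^{-1},s$ in turn gives
\[ (0,0,z)\mapsto(0,1,z)\mapsto(1,0,z)\mapsto(1,1,z-1)\mapsto(0,0,z-1), \]
so $\langle c\rangle$ is simply transitive on the fibre over $o$.
\end{example}

\begin{remark}
A virtually free group cannot act properly and cocompactly on $\R^3$. Our groups are therefore not affine crystallographic groups, and Theorem \ref{thm_main} does not contradict Auslander's conjecture that such groups are virtually solvable.
\end{remark}

\subsection{Some consequences}
In this subsection $\Gamma$ carries the brace structure of Theorem \ref{thm_main}(1), so that
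\[ \Lcal_\sigma(x,y,z)=(-x,\;y,\;z-2x),\qquad\Lcal_\rho(x,y,z)=(y,\;-x-y,\;z). \]

\begin{corollary}
\label{cor_solution}
Let $X\subset\Z^3$ be the orbit of $v=(1,0,-1)$ under $\Lcal(\Gamma)$. The induced solution $(X,r)$ is indecomposable and irretractable, and $\Gcal(X,r)\simeq\PSL_2(\Z)$.
\end{corollary}

\begin{proof}
The additive span of $X$ contains $v+\Lcal_\rho v+\Lcal_\rho^2v=(0,0,-3)$ and $v+\Lcal_\sigma v=(0,0,-4)$. It also contains $v$ and $\Lcal_\rho v=(0,-1,-1)$, so it is $\Z^3$.

Let $H$ be the multiplicative subgroup generated by $X$. In any brace $a^{-1}=-\Lcal_a^{-1}(a)$, so $(-u)^{-1}\in X$ for $u\in X$. Hence $\pm X\subseteq H$. For $h\in H$ and $u\in X$ we get $h\pm u=h\cdot\Lcal_h^{-1}(\pm u)\in H$. Therefore $H=\Gamma$.

Since $X$ spans $\Z^3$ and $\soc(\Gamma)=0$, the action $\Lcal$ of $\Gamma$ on $X$ is faithful. It is transitive by definition. All three assertions follow.
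\end{proof}

\begin{corollary}
\label{cor_braid}
The braid group $B_3$ is the multiplicative group of a brace of rank $4$.
\end{corollary}

\begin{proof}
Define the additive map $\chi\colon\Z^3\to\Z/6\Z$ by $\chi(x,y,z)=2x+4y+z$. From (\ref{eq_main}) we get $\chi(\sigma v)=\chi(v)+3$ and $\chi(\rho v)=\chi(v)+4$ for all $v\in\Z^3$. So $\chi$ is also a homomorphism of the multiplicative group $\Gamma$, and $\chi(\tau)=1$. Let $\Z$ be the brace whose two operations coincide. Then
\[ B=\{(g,e)\in\Gamma\times\Z\mid\chi(g)\equiv e\!\!\pmod 6\} \]
is a subbrace of index $6$ in $\Gamma\times\Z$, so it has rank $4$.

The standard epimorphism $\pi\colon B_3\to\Gamma$ sends the two Artin generators to conjugates of $\tau$. Its kernel is generated by a central element of exponent sum $6$. Hence $\pi$ and the exponent sum together embed $B_3$ in $B$. The image projects onto $\Gamma$ and contains $(1,6)$, so it equals $B$.
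\end{proof}

By Lemma \ref{lem_affine}, a finitely generated brace of rank $n$ is specified by a finite list of integer matrices. The lists which specify a brace cannot be recognized.

\begin{corollary}
\label{cor_undecidable}
There is no algorithm which decides, for a finite subset of $\Aff(\Z^6)$, whether the group it generates is simply transitive on $\Z^6$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm_main}(2) we may fix an embedding of $F_6\times F_6$ as a simply transitive subgroup of $\Aff(\Z^3\times\Z^3)$. A subgroup of a simply transitive group is simply transitive \emph{iff} it is the whole group. By a theorem of C.~F.~Miller, it is undecidable whether a finite subset generates $F_6\times F_6$, see \cite[IV.4]{LS}.
\end{proof}

\section{There are continuum many simple braces of rank two}
\label{sec_simple}

A subgroup of $\Gamma$ which acts simply transitively on $\Q\cup\{\infty\}$ is called \emph{a Neumann subgroup}, after B.~H.~Neumann \cite{Ne}, who constructed uncountably many of them. By Theorem \ref{thm_plane} and Lemma \ref{lem_affine}, every Neumann subgroup is a brace of rank $2$.

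\begin{theorem}
\label{thm_simple}
There exist $2^{\aleph_0}$ pairwise non-isomorphic simple braces with additive group $\Z^2$. Their multiplicative groups are not solvable.
\end{theorem}

\begin{proposition}
\label{prop_simple}
Let $N$ be a Neumann subgroup which is a maximal subgroup of $\Gamma$. Then the brace $N$ is simple, and the group $N$ is not solvable.
\end{proposition}

\begin{proof}
The subgroup $N$ is maximal and has infinite index, so $NK=\Gamma$ for every normal subgroup $K$ of finite index. Thus $N$ maps onto every finite quotient of $\Gamma$. It maps onto $\PSL_2(\Z/5\Z)$, so it is not solvable. Also, $N$ and $\Gamma$ have the same image in $\Aff((\Z/k\Z)^2)$ for every $k\geq1$.

Let $J\subseteq\Z^2$ be a nonzero ideal of $N$. Each subgroup $J+k\Z^2$ is invariant under the linear parts of $N$, hence under those of $\Gamma$. The same then holds for $J=\bigcap_k(J+k\Z^2)$. The linear part of $\rho$ has no real eigenvalue, so $J$ has finite index.

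It follows that $N$ and $\Gamma$ induce the same permutation group on $\Z^2/J$. This is the group of left multiplications of the brace $N/J$, so it is simply transitive. As $\tau$ fixes a point, $\tau=\rho\sigma$ acts trivially. Since $\sigma^2=\rho^3=1$, both $\sigma$ and $\rho$ act trivially. Hence $\Z^2/J$ is a single point.
\end{proof}

It remains to produce enough maximal Neumann subgroups. The following construction is a version of Neumann's. The idea of proving maximality by excluding invariant congruences is taken from Jones \cite{Jo}.

\begin{lemma}
\label{lem_neumann}
The group $\Gamma$ has $2^{\aleph_0}$ Neumann subgroups which are maximal subgroups.
\end{lemma}

\begin{proof}
Let $\varepsilon=(\varepsilon_k)_{k\geq0}$ be a sequence of signs which contains arbitrarily long runs of $+$. There are $2^{\aleph_0}$ such sequences. Put $a_0=0$, $b_0=1$, and
\[
(a_{k+1},\,b_{k+1},\,c_k)=
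\begin{cases}
(a_k-1,\;b_k+2,\;b_k+1),&\varepsilon_k=+,\\
(a_k-2,\;b_k+1,\;a_k-1),&\varepsilon_k=-.
\end{cases}
\]
Every integer occurs exactly once among the $a_k,b_k,c_k$, $k\geq0$. Let $\iota$ be the involution of $\Z$ which exchanges $a_k$ with $b_k$ and fixes $c_k$, for each $k$. The permutation $j\mapsto\iota(j)+1$ fixes $b_0$. Its other cycles are
\[ (a_k,\,c_k,\,b_{k+1})\ \text{ if }\varepsilon_k=+,\qquad(a_k,\,b_{k+1},\,c_k)\ \text{ if }\varepsilon_k=-. \]
So $\sigma(j)=\iota(j)$ and $\rho(j)=\iota(j)+1$ define an action of $\Gamma$ on $\Z$, in which $\tau(j)=j+1$. Let $N_\varepsilon$ be the stabilizer of $0$. Then $\Gamma=N_\varepsilon\langle\tau\rangle$ and $N_\varepsilon\cap\langle\tau\rangle=1$, so $N_\varepsilon$ is a Neumann subgroup.

One has $\iota(j)=i$ \emph{iff} $\tau^{-i}\sigma\tau^j\in N_\varepsilon$. Further, $\varepsilon_k=+$ \emph{iff} $\iota$ fixes $b_k+1$. Hence $N_\varepsilon$ determines $\varepsilon$ recursively.

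Suppose $N_\varepsilon\subsetneq M\leq\Gamma$. Then $M=\langle\tau^m\rangle N_\varepsilon$ for some $m\geq1$, and the orbit $M(0)=m\Z$ is a block of imprimitivity. Its translates are the residue classes modulo $m$, so $\iota$ induces a permutation $\bar\iota$ of $\Z/m\Z$. Choose $k$ with $\varepsilon_k=\dots=\varepsilon_{k+m-1}=+$. For $0\leq j<m$ we have
\[ \iota(a_k-j)=b_k+2j,\qquad\iota(b_k+2j+1)=b_k+2j+1. \]
The first equality shows that multiplication by $2$ is injective modulo $m$. The second then shows that $\bar\iota$ is the identity. Since $\iota(0)=1$, we get $m=1$ and $M=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_simple}]
By Remark \ref{rem_faithful}, the subgroups in Lemma \ref{lem_neumann} give $2^{\aleph_0}$ distinct simply transitive subgroups of $\Aff(\Z^2)$. By Proposition \ref{prop_simple} the corresponding braces are simple and not solvable. Since $\GL_2(\Z)$ is countable, Lemma \ref{lem_affine}(3) shows that each isomorphism class contains only countably many of them.
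\end{proof}

\section{Epilogue}

Our results give the following picture of the symmetric groups of rank $n$. Here we use that $\Aff(\Z)$ is the infinite dihedral group, and that a direct product with $\Z$ raises the rank by one.
\begin{enumerate}
\item For every symmetric group $G$ of finite rank,
\[ [G\text{ is solvable}]\Longleftrightarrow[G\text{ does not contain }F_2]\Longleftrightarrow[G\text{ satisfies }\textbf{per}]. \]
\item All symmetric groups of rank $n$ are solvable \emph{iff} $n\leq1$.
\item In rank $2$ there are $2^{\aleph_0}$ isomorphism classes of simple braces.
\item In every rank $n\geq3$ there are finitely presented non-solvable symmetric groups. The groups $\PSL_2(\Z)$ and $F_k$, $k\geq2$, occur in rank $3$, and $B_3$ occurs in rank $4$.
\item It is undecidable whether a finite list of affine maps defines a symmetric group of rank $6$.
\end{enumerate}
One case is not settled here: we do not know whether a \emph{finitely generated} symmetric group of rank $2$ must be solvable.

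\end{document}
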